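\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}

\title{Non-Archimedean densities along Whitney strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lelong defined the density of a complex analytic set in 1957, and Hironaka showed in 1969 that it is constant along Whitney strata. Comte and Valette proved that real densities are continuous along regular strata. Cluckers, Comte and Loeser later defined the density of a $p$-adic semi-algebraic set.

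We determine how $p$-adic densities vary along regular strata. They are locally Lipschitz along the strata of any algebraic Whitney stratification compatible with the polynomials defining the set. For data over a number field, one Lipschitz constant works for all local fields of large residue characteristic, including those of positive characteristic. The density need not be locally constant, and the exponent one is optimal. Regularity at the rational points alone does not imply continuity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The density of a complex analytic set at a point goes back to Lelong \cite{Lel}. It is the limit of the volume of the set in a small ball, divided by the volume of a ball of the same radius in a linear space of the same dimension. Draper \cite{Dra} identified it with the multiplicity, and Hironaka \cite{Hir} proved that the multiplicity is locally constant along the strata of a Whitney stratification. Kurdyka and Raby \cite{KR} showed that real subanalytic sets also have a density. It is no longer an integer, and Trotman conjectured that it is continuous along Whitney strata. Comte \cite{Com} proved this for the strata of a Verdier stratification, by studying the discriminants of generic projections. Valette \cite{Val} then proved the conjecture, and showed that the density is locally Lipschitz along Verdier strata.

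The $p$-adic theory is due to Cluckers, Comte and Loeser \cite{CCL}. Normalized volumes need not converge in this setting, but they have a mean value, which is by definition the density. These authors proved $p$-adic versions of the formulas of Thie and Cauchy--Crofton, and they constructed regular stratifications of definable sets. Forey \cite{For} developed a motivic density. To our knowledge, the $p$-adic counterpart of the theorems of Hironaka, Comte and Valette has remained open. Halupczok \cite{Hal} constructed, in residue characteristic zero or large, stratifications along which a definable set is isometrically trivial. This requirement is much stronger than Whitney's conditions, and it does not tell what happens along a given Whitney stratum.

The real proofs use isotopies and the connectedness of intervals, and neither is available over $\mathbb Q_p$. In fact the literal translation of their statement is false: the rational points of a surface can satisfy the conditions of Whitney and Verdier along a line on which the density jumps (Example \ref{ex:rational}). We therefore impose Whitney's conditions on the algebraic variety, that is, at its geometric points.

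In this article we show that this suffices. Let $A$ be a $p$-adic semi-algebraic set of dimension $d$, and let $Y$ be a stratum of a Whitney stratification compatible with the polynomials defining $A$. Then, locally on $Y$, the density satisfies
$$|\Theta_d(A,y)-\Theta_d(A,y')|\leq c\,|y-y'|$$
(Corollary \ref{cor:main}). The same estimate holds for the rescaled measures of $A$ at every small scale, and it is uniform over local fields of large residue characteristic (Theorem \ref{thm:main}). One might expect local constancy, as in the complex case. Example \ref{ex:sharp} shows that this fails, and that $|y-y'|$ cannot be replaced by any higher power.

Section \ref{sec:recall} collects the definitions and the published results that we use. In section \ref{sec:discs} we study algebraic functions of bounded degree on polydiscs. The bound on the degree replaces connectedness: Lemma \ref{lem:key} turns an estimate on the tangent hyperplanes of a moving hypersurface into an estimate on its displacement. In section \ref{sec:proj} we show that generic discriminants satisfy such an estimate along a Whitney stratum. The main theorem and the two examples are in section \ref{sec:main}.

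\section{Measures, densities and stratifications}\label{sec:recall}

\subsection{Local fields and polydiscs}
Let $K$ be a non-Archimedean local field with valuation ring $\OO_K$, maximal ideal $\m$ and uniformizer $\varpi$. Its residue field has $q$ elements and characteristic $p$, and we set $|\varpi|=q^{-1}$. We denote by $C$ the completion of an algebraic closure of $K$. Vectors, covectors and matrices carry the maximum norm, and $B(a,r)$ is the closed ball of center $a$ and radius $r$.

A \emph{polydisc} is a product of closed discs of $C$ with radii in $|C^\times|$. The supremum norm $\|g\|$ of an analytic function on a polydisc is its Gauss norm, and it is attained. The \emph{reduction} of $g\neq0$ is the polynomial obtained by rescaling the polydisc to the unit polydisc, dividing $g$ by a constant of absolute value $\|g\|$, and reducing the coefficients. The function has no zero if and only if its reduction is constant, and then $|g|$ is constant. Cauchy's inequality reads $\|\partial_i g\|\leq\|g\|/r_i$, where $r_i$ is the $i$-th radius.

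\subsection{Local density}
Let $V\subset\A^n_K$ be a closed subvariety of pure dimension $d\geq1$, and let $V^\circ$ be a smooth dense open subset. For $I\subset\{1,\dots,n\}$ of cardinality $d$, let $\pi_I:\A^n\to\A^d$ be the coordinate projection. We order these subsets once and for all. Let $V^I$ be the set of $z\in V^\circ(K)$ for which $I$ is the first subset such that $T_zV$ is the graph of a matrix with entries in $\OO_K$ over the coordinates in $I$. This condition depends only on the reduction of that matrix modulo $\m$, and the sets $V^I$ partition $V^\circ(K)$.

The canonical measure of Serre and Oesterl\'e (\cite{Ser}, \cite{Oes}) is given by
\begin{equation}\label{eq:measure}
\mu_d(A)=\sum_I\int_{K^d}\#\big(A\cap V^I\cap\pi_I^{-1}(w)\big)\,dw ,
\end{equation}
where $\OO_K^d$ has volume one. Subvarieties of smaller dimension have measure zero.

\begin{defn}[Rescaled measures and density]
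Let $A\subset V(K)$ be measurable, let $y\in K^n$ and let $\lambda\in K^\times$. For a continuous function $\varphi$ on $\OO_K^n$ we put
$$\nu_{y,\lambda}(\varphi)=|\lambda|^{-d}\int_{A\cap B(y,|\lambda|)}\varphi\Big(\frac{z-y}{\lambda}\Big)\,d\mu_d(z).$$
The \emph{density} of $A$ at $y$ is
$$\Theta_d(A,y)=\limsup_{J\to\infty}\frac1J\sum_{j=1}^J\nu_{y,\varpi^j}(1).$$
\end{defn}

If $K$ has characteristic zero and $A$ is semi-algebraic, this upper limit is a limit, and it is the density of \cite{CCL}. Using spheres instead of balls gives the same mean value.

\subsection{Whitney stratifications}
Let $E$ be a number field or a finite extension of $\mathbb Q_p$. We fix an embedding of abstract fields $E\subset\CC$.

\begin{defn}
A \emph{Whitney stratification} of a closed subvariety of $\A^n_E$ is a finite partition into smooth, equidimensional, locally closed $E$-subvarieties with two properties. The closure of each stratum is a union of strata, and the complex points of the strata satisfy Whitney's conditions $(a)$ and $(b)$.
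\end{defn}

We use the following two consequences.

\begin{thm}\label{thm:whitney}
Let $V\subset\A^n_E$ be of pure dimension $d$, with a Whitney stratification. Let $Y$ be a stratum of dimension $m$ and let $y_0\in Y(\CC)$.
\begin{enumerate}
\item \textup{(Hironaka \cite{Hir})} The fiber at $y_0$ of the normal cone of $V$ along $Y$ has dimension $d-m$.
\item \textup{(Teissier \cite[Chapter V]{Tei})} Verdier's condition $(w)$ holds. That is, there is $c>0$ such that for every stratum $S$ and all $y\in Y(\CC)$ and $z\in S(\CC)$ near $y_0$,
$$|\langle\xi,\eta\rangle|\leq c\,|z-y|\,|\xi|\,|\eta|$$
whenever $\eta\in T_yY$ and the covector $\xi$ vanishes on $T_zS$.
\end{enumerate}
\end{thm}

Conversely, $(w)$ implies $(a)$ and $(b)$ \cite{Ver}. Complex inequalities will be carried over to $C$ by the criterion for integral dependence.

\begin{thm}[Lejeune-Jalabert and Teissier \cite{LT}]\label{thm:integral}
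Let $X$ be a variety over $E$, let $x_0\in X(E)$, and let $g,h_1,\dots,h_l\in\OO_{X,x_0}$. Suppose that $|g|\leq c\max|h_i|$ near $x_0$ in $X(\CC)$. Then there is a relation
$$g^k+a_1g^{k-1}+\dots+a_k=0,\qquad a_j\in(h_1,\dots,h_l)^j\subset\OO_{X,x_0}.$$
\end{thm}

This is proved in \cite{LT} for the analytic local ring. It descends to $\OO_{X,x_0}$ by faithful flatness.

\subsection{\'Etale covers}

\begin{defn}[\'Etale subsets]
An \emph{\'etale subset} of a smooth $E$-variety $S$ is given by finite \'etale morphisms $T_1\to S,\dots,T_s\to S$ and a Boolean expression. For a field $K$ over $E$, it defines the corresponding Boolean combination $A\subset S(K)$ of the images of the sets $T_j(K)$. When $E$ is a number field we choose models over some $\OO_E[1/N]$, so that $A$ is defined for every field over this ring.
\end{defn}

For instance, $S(K)$ is an \'etale subset, and so is the set where a given invertible function is a $k$-th power. Over a local field, \'etale subsets are open and closed in $S(K)$.

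\begin{thm}[Dwork and Robba \cite{DR}, L\"utkebohmert {\cite[\S2]{Lut}}, Berkovich {\cite[\S6.3]{Ber}}]\label{thm:DR}
Let $D\geq1$. If $C$ has characteristic zero, there is $\theta_0\in|C^\times|$, with $\theta_0\leq 1$, such that every finite \'etale cover of degree at most $D$ of the closed unit disc splits over $B(0,\theta_0)$. If $p>D$, this holds with $\theta_0=1$, in any characteristic.
\end{thm}

\section{Algebraic functions on polydiscs}\label{sec:discs}

In this section $D\geq 1$ is fixed, and we assume that $C$ has characteristic zero or that $p>D$. We choose $\theta\in|C^\times|$ with $\theta<\theta_0$. When $p>D$ we take $\theta>3/4$.

\begin{lem}\label{lem:split}
A finite \'etale cover of degree at most $D$ of a polydisc splits over the concentric polydisc whose radii are multiplied by $\theta$.
\end{lem}

\begin{proof}
We may work with the unit polydisc. A point of the cover above the origin determines a formal section. Let $b$ be an analytic function on the cover, and let $\sum b_k$ be the expansion of its pull-back into homogeneous polynomials. For $|u|\leq1$, we apply Theorem \ref{thm:DR} along the disc $s\mapsto su$ and obtain $|b_k(u)|\theta_0^k\leq\|b\|$. Hence $\|b_k\|\leq\theta_0^{-k}\|b\|$, and the formal section converges on the polydisc of radius $\theta$. The sections through the points above the origin split the cover.
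\end{proof}

In the next two lemmas $P=B(a,\sigma)\times B(w,\delta)\subset C^m\times C^d$, with coordinates $(\tau,x)$. We regard $\tau$ as a parameter. The first lemma says that a hypersurface which enters the ball $B(w,\delta)$ must somewhere move with speed at least $\theta\delta/\sigma$.

\begin{lem}\label{lem:key}
Let $F$ be an analytic function on $P$ whose zero set lies in an algebraic hypersurface of degree at most $D$. Suppose that $F$ has a zero in $P$ but none in $\{a\}\times B(w,\delta)$. Then the zero set has a smooth point at which its conormal covector $\alpha\,d\tau+\beta\,dx\neq0$ satisfies
$$\theta\delta\,|\beta|\leq\sigma|\alpha|.$$
\end{lem}

\begin{proof}
We rescale so that $P$ is the unit polydisc centered at the origin. The reduction $\tilde F$ is not constant, whereas $\tilde F(0,x)$ is constant, possibly zero. So $\tilde F(su,x)$ depends on $s$. For $(u,x)$ in the unit polydisc, with residue outside some hypersurface, the function $s\mapsto F(su,x)$ therefore has a zero with $|s|\leq1$. By assumption this zero is not $s=0$.

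Let $Q$ be a squarefree polynomial of degree at most $D$ which vanishes on the zero set. Write $Q(su,x)=s^jG(s,u,x)$ with $G$ not divisible by $s$. The map $(s,u,x)\mapsto(su,x)$ is smooth where $s\neq0$, so $G$ is squarefree. Its degree in $s$ is at most $D$, so it is separable in $s$. Its leading coefficient, its constant coefficient and its discriminant with respect to $s$ are thus nonzero polynomials in $(u,x)$.

We choose $(u_0,x_0)$ whose residue avoids the hypersurface above and the zeros of the reductions of these three polynomials. Then none of the three vanishes at distance less than one from $(u_0,x_0)$. Let $s_0$ be a zero of $F(su_0,x_0)$ with $0<|s_0|\leq1$.

For $\rho<1$ in $|C^\times|$, the equation $G=0$ defines a finite \'etale cover of the ball of radius $\rho$ about $(u_0,x_0)$. By Lemma \ref{lem:split}, $s_0$ extends to an analytic root $s(u,x)$ on the ball of radius $\theta\rho$. This root has no zero, so its absolute value is constantly $|s_0|$. Applying Cauchy's inequality and letting $\rho$ tend to one gives $|\partial_xs(u_0,x_0)|\leq\theta^{-1}$.

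Let $(\alpha,\beta)$ be the differential of $Q$ at $b=(s_0u_0,x_0)$. Since $s_0$ is a simple root, $\langle\alpha,u_0\rangle\neq0$. So $\{Q=0\}$ is smooth at $b$, and near $b$ it coincides with the hypersurface $\{F=0\}$ which it contains. Differentiating $Q(s(u,x)u,x)=0$ with respect to $x$, we get
$$\beta=-\langle\alpha,u_0\rangle\,\partial_xs(u_0,x_0).$$
Hence $|\beta|\leq\theta^{-1}|\alpha|$.
\end{proof}

\begin{lem}\label{lem:mean}
Let $g$ be an analytic function on $P$ whose graph lies in an algebraic hypersurface of degree at most $D$. Then
$$\|g-g(a,\cdot)\|\leq|D!|^{-1}\sigma\,\|\partial_\tau g\|.$$
\end{lem}

\begin{proof}
We rescale as before, and let $Q(\tau,x,T)$ be an equation of the hypersurface. For $(u,x)$ in a dense subset of the unit polydisc, $Q(su,x,T)$ is a nonzero polynomial in $(s,T)$. Fix such a point and suppose that $e(s)=g(su,x)-g(0,x)$ is not identically zero.

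After translating $T$ and dividing by a power of $T$, we obtain a relation $Q_1(s,e(s))=0$ in which $Q_1(s,0)$ is a nonzero polynomial of degree at most $D$. Thus $e$ divides $Q_1(s,0)$, and its reduction has some degree $k\leq D$. Moreover $k\geq1$, because $e(0)=0$. It follows that
$$|D!|\,\|e\|\leq|k|\,\|e\|\leq\|e'\|\leq\|\partial_\tau g\|.$$
We evaluate at $s=1$ and conclude by continuity in $(u,x)$.
\end{proof}

The last lemma is a variant of the counting bounds of \cite{Oes}, in which zeros over $C$ are allowed.

\begin{lem}\label{lem:tube}
Let $H\in C[x_1,\dots,x_d]$ be nonzero of degree at most $D$. Let $r\in|K^\times|$ and $\delta\in|C^\times|$ with $\delta\leq r$. The set of $w\in K^d$ such that $|w|\leq r$ and $H$ has a zero in $B(w,\delta)\subset C^d$ has measure at most $d(D+1)^d\delta r^{d-1}$.
\end{lem}

\begin{proof}
Let $\delta_0$ be the largest power of $q$ not exceeding $\delta$. We partition the disc of radius $r$ in $K$ into $r/\delta_0$ discs of radius $\delta_0$, and choose a set $\Lambda$ of centers. The discs of $C$ of radius $\delta$ about these centers are disjoint. We fix $e\in C$ with $|e|=\delta$, and a set $S$ of $D+1$ integral elements of $C$ with distinct residues.

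Suppose that $c\in\Lambda^d$ and that $H$ has a zero in $B(c,\delta)$. The reduction of $H(c+eX)$ involves some variable $X_i$. It still involves $X_i$ after we substitute suitable $s_j\in S$ for the other variables. Hence the restriction of $H$ to the line
$$x_j=c_j+es_j\qquad(j\neq i)$$
is a nonzero polynomial with a root in $B(c_i,\delta)$.

There are at most $d(D+1)^{d-1}(r/\delta_0)^{d-1}$ such lines, and each accounts for at most $D$ points $c$. Multiplying by $\delta_0^d$ gives the bound.
\end{proof}

\section{Projections along a Whitney stratum}\label{sec:proj}

\begin{notation}\label{not:setup}
Let $V\subset\A^n_E$ be a closed subvariety of pure dimension $d\geq1$, with a Whitney stratification. We denote by $V^\circ$ the union of the strata of dimension $d$, and by $Z$ its complement in $V$. We fix an \'etale subset $A$ of $V^\circ$, given by covers $T_1,\dots,T_s$. We also fix a stratum $Y$ of dimension $m\geq1$ and a point $y_0\in Y(E)$. After a translation, $y_0=0$.
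\end{notation}

\subsection{Generic coordinates}
Consider the limits of complex secant lines $\CC(z-y)$, where $z\in V(\CC)$ and $y\in Y(\CC)$ tend to $0$. Straightening $Y$ by a local biholomorphism, we see that they lie in the inverse image $\Sigma$ of the fiber of the normal cone under $\CC^n\to\CC^n/T_0Y$. By Theorem \ref{thm:whitney}(1), $\Sigma$ is an algebraic cone of dimension $d$.

A general linear map $\pi:\A^n\to\A^d$ has the following properties.
\begin{enumerate}
\item[(a)] Its restriction to $V$ is finite.
\item[(b)] Its kernel meets $\Sigma$ only at $0$.
\item[(c)] Every nonzero point of $V\cap\ker\pi$ lies in $V^\circ$, and $\pi|_V$ is \'etale there.
\end{enumerate}
The first two follow by counting dimensions. The third is Bertini's theorem on $V\setminus\{0\}$ for the hyperplanes through $0$.

The group $\mathrm{SL}_n(\mathbb Z)$ is Zariski dense in $\mathrm{SL}_n$, and it acts on every $K^n$ by isometries preserving $\mu_d$. So we may assume that all the projections $\pi_I$ satisfy (a), (b) and (c). We may also assume that the first $m$ coordinates define a map $\tau:Y\to\A^m$ which is \'etale at $0$. Let $\eta_1,\dots,\eta_m$ be the vector fields $\partial/\partial\tau_a$ on $Y$. They are regular near $0$.

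\subsection{The discriminant}
Fix $I$ and write $\pi=\pi_I$. Let $Z'\subset V$ be the union of $Z$ and the critical locus of $\pi$ on $V^\circ$. It is closed of dimension less than $d$. Let $\Delta\subset\A^d$ be the union of the components of $\pi(Z')$ of dimension $d-1$, and let $f$ be a reduced equation of $\Delta$. If $\Delta$ is empty we take $f=1$.

\begin{prop}\label{prop:ineq}
There is $L\geq1$ such that the following inequalities hold for $1\leq a\leq m$ and for all complex points $y\in Y$, $z\in V$ and $w\in\Delta$ near the origin:
\begin{align}
|z-y|&\leq L\,|\pi(z-y)|,\label{eq:secant}\\
|\langle\xi,\eta_a(y)\rangle|&\leq L\,|z-y|\,|\xi|
\qquad\text{if $z\in V^\circ$ and $\xi$ vanishes on $T_zV$},\label{eq:w}\\
|\langle df(w),\pi\eta_a(y)\rangle|&\leq L\,|w-\pi y|\,|df(w)|.\label{eq:disc}
\end{align}
\end{prop}

\begin{proof}
The first inequality follows from (b) and the compactness of complex projective space. The second is Theorem \ref{thm:whitney}(2).

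By continuity, it is enough to prove the third for $w$ in a dense Zariski open subset of $\Delta$. Such a point is the image of a general point $z$ of a component $W$ of $Z'$ of dimension $d-1$. By generic smoothness, $\pi(T_zW)=T_w\Delta$.

If $W\subset Z$, then $W$ agrees near $z$ with the stratum through $z$. Otherwise $z\in V^\circ$ is a critical point, so $\pi(T_zV)$ is a proper subspace containing $T_w\Delta$, and it equals $T_w\Delta$. In both cases $df(w)\circ\pi$ vanishes on the tangent space of the stratum through $z$.

By (c), no point of $Z'$ other than $0$ lies above $0$. As $\pi|_V$ is proper, $z$ is close to $0$ when $w$ is. We conclude by Theorem \ref{thm:whitney}(2) and (\ref{eq:secant}).
\end{proof}

We also fix the following algebraic data.

$\bullet$ Let $\overline T_0$ be the normalization of $V$, and let $\overline T_j$ be the normalization of $V$ in $T_j$. Their restrictions to $V^\circ$ are $V^\circ$ and $T_j$. They are finite over $\A^d$ and \'etale outside $\pi(Z')$. By the Zariski--Nagata purity theorem, they are \'etale over $\A^d\setminus\Delta$.

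$\bullet$ On the part of $\overline T_0$ above $\A^d\setminus\Delta$, the derivatives of the coordinates of $\A^n$ with respect to those of $\A^d$ are regular functions. We call them the \emph{slopes}. We choose a nonzero polynomial $H$ which vanishes on $\pi(Z')$, and such that above $\{H\neq0\}$ each slope is either zero or invertible on each connected component.

$\bullet$ For dimension reasons, the sets
\begin{gather}
\{(\tau(y),x)\mid y\in Y,\ f(\pi y+x)=0\}\subset\A^{m+d},\label{eq:hyp1}\\
\{(\tau(y),\pi(z-y),z_i-y_i)\mid y\in Y,\ z\in V\}\subset\A^{m+d+1}\qquad(1\leq i\leq n)\label{eq:hyp2}
\end{gather}
lie in algebraic hypersurfaces. We choose one for each set.

Let $D$ be a bound, valid for all $I$, for the degrees of these hypersurfaces, of $H$, and of the maps $\overline T_j\to\A^d$.

\subsection{Specialization to local fields}
We treat two situations together.
\begin{enumerate}
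\item[(I)] The field $E=K$ is a finite extension of $\mathbb Q_p$.
\item[(II)] The field $E$ is a number field, $N$ is a sufficiently divisible integer, and $K$ is any non-Archimedean local field with a ring morphism $\OO_E[1/N]\to\OO_K$.
\end{enumerate}
In situation (II) we require that $D!$ divide $N$. We also require that the data above and their algebraic properties spread out over $\OO_E[1/N]$. In particular, over $K$ the polynomial $f$ is geometrically reduced, while $H$ and the equations of the chosen hypersurfaces are nonzero.

\begin{prop}\label{prop:special}
There are $L\geq1$ and $R,R_0\in|C^\times|$ with $LR<R_0$ and with the following properties.
\begin{enumerate}
\item The inverse of $\tau$ at $0$ is a $K$-analytic map $\gamma:B(0,R)\to Y$, and $\|\gamma\|\leq R_0$.
\item For every $I$, inequalities \textup{(\ref{eq:secant})}, \textup{(\ref{eq:w})} and \textup{(\ref{eq:disc})} hold at all $C$-points $y,z,w$ of norm at most $R_0$.
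\end{enumerate}
In situation \textup{(II)} one can take $L=1$ and $3/4<R<R_0<1$.
\end{prop}

\begin{proof}
The first point is the inverse function theorem. In situation (II) the coefficients of $\gamma$ are integral, so it converges on the open unit ball and $|\gamma(\tau)|=|\tau|$.

Each of the three inequalities has the form $|g|\leq L\max|h_i|$ near the origin of a variety. The varieties are $Y\times V$, the product of $Y$ with the closure of the conormal bundle of $V^\circ$, and $Y\times\Delta$. In the second case it suffices to consider small $\xi$, by homogeneity. If $0\notin\Delta$ the third inequality is void, provided that in situation (II) we make $f(0)$ invertible.

Theorem \ref{thm:integral} gives a relation of integral dependence in each case. Write $a_j$ as a form of degree $j$ in the $h_i$, with coefficients regular at the origin. These coefficients are bounded near the origin over $C$, and the relation yields the required inequality.

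In situation (II), after enlarging $N$, the coefficients are quotients of polynomials over $\OO_E[1/N]$ whose denominators have constant term one. They have absolute value at most one on the open unit ball, which gives $L=1$.
\end{proof}

\section{Variation of the density}\label{sec:main}

\subsection{The Lipschitz estimate}
The real statement on which ours is modelled is the following. It will not be used in the proof.

\begin{thm}[Comte \cite{Com}, Valette \cite{Val}]
The density of a closed real subanalytic set is continuous along the strata of a subanalytic Whitney stratification, and locally Lipschitz along the strata of a subanalytic Verdier stratification.
\end{thm}

Like Valette, we compare volumes at each scale before passing to the limit.

\begin{thm}\label{thm:main}
We use Notation \ref{not:setup}. In situation \textup{(I)} there are $c,\rho>0$ such that
\begin{equation}\label{eq:main}
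|\nu_{y,\lambda}(\varphi)-\nu_{y',\lambda}(\varphi)|\leq c\,|y-y'|
\end{equation}
for all $y,y'\in Y(K)\cap B(y_0,\rho)$, all $\lambda\in K^\times$ with $|\lambda|\leq\rho$, and all $1$-Lipschitz functions $\varphi:\OO_K^n\to[0,1]$. In particular
$$|\Theta_d(A,y)-\Theta_d(A,y')|\leq c\,|y-y'|.$$
In situation \textup{(II)} the same holds with $\rho=q^{-1}$ and with a constant $c$ independent of $K$.
\end{thm}

\begin{proof}
We choose $\rho\leq\theta R$ so that every point $y$ of $Y(K)\cap B(0,\rho)$ equals $\gamma(\tau(y))$. In situation (II) we have $\theta R>1/2$, and $\rho=q^{-1}$ is allowed by Hensel's lemma. Write
$$y=\gamma(a),\qquad y'=\gamma(a'),\qquad\varepsilon=|a-a'|\leq|y-y'|,\qquad r=|\lambda|,\qquad\kappa=\frac{L^2}{\theta^2|D!|}.$$
In situation (II) we have $\kappa<2$.

By (\ref{eq:measure}), $\nu_{y,\lambda}(\varphi)$ and $\nu_{y',\lambda}(\varphi)$ lie between $0$ and $\binom ndD$. So we may assume that $0<\kappa\varepsilon<1$. We choose $\delta\in|C^\times|$ with
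$$\kappa\varepsilon r<\delta\leq\min(r,2\kappa\varepsilon r).$$

Fix $I$ and write $\pi=\pi_I$. For $w\in K^d$ with $|w|\leq r$, put
$$A(y,w)=\{z\in A\cap V^I\cap B(y,r)\mid\pi(z-y)=w\},$$
and define $A(y',w)$ in the same way. We call $w$ \emph{good} if $H$ has no zero in $B(\pi y+w,\delta)\subset C^d$ and $H(\pi y'+w)\neq0$. By Lemma \ref{lem:tube}, the other points form a set of measure at most $2d(D+1)^d\kappa\varepsilon r^d$.

For good $w$, we construct an injection $z\mapsto z'$ from $A(y,w)$ to $A(y',w)$ such that
\begin{equation}\label{eq:move}
|(z'-y')-(z-y)|\leq\kappa\varepsilon r.
\end{equation}

\textbf{Step 1. The discriminant stays away.}
On $P=B(a,\varepsilon/\theta)\times B(w,\delta)$ we consider the submersion
$$\Psi(\tau,x)=\pi\gamma(\tau)+x.$$
On $P$ we have $|\tau|\leq R$ and $|x|\leq r$. We claim that $F=f\circ\Psi$ has no zero.

It has none with $\tau=a$, since $w$ is good, and its zero set lies in (\ref{eq:hyp1}). The zeros at which $df\neq0$ are dense in the zero set. At such a zero, (\ref{eq:disc}) shows that the conormal covector $\alpha\,d\tau+\beta\,dx$ satisfies $|\alpha|\leq Lr|\beta|$. By continuity this holds at every smooth point of the zero set, and in particular $\beta\neq0$ there. If $F$ had a zero, Lemma \ref{lem:key} would give $\theta\delta\leq Lr\varepsilon/\theta$. This contradicts $\delta>\kappa\varepsilon r$.

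\textbf{Step 2. Continuation of rational points.}
By Step 1, the pull-backs of the $\overline T_j$ by $\Psi$ are finite \'etale covers of $P$. By Lemma \ref{lem:split}, they split over
$$P'=B(a,\varepsilon)\times B(w,\theta\delta).$$
Both $(a,w)$ and $(a',w)$ are centers of $P'$. If a section takes a $K$-rational value at one of them, then its Taylor series there has coefficients in $K$, because the cover is \'etale. Its value at the other center is then $K$-rational too.

Let $z\in A(y,w)$. We view it as a point of $\overline T_0$, and let $\zeta:P'\to V$ be induced by the section through it. We put $z'=\zeta(a',w)$. This point is $K$-rational and satisfies $\pi(z'-y')=w$. It lies in $V^\circ$, because $H(\pi y'+w)\neq0$.

Distinct sections are disjoint, and $\overline T_0\to V$ is an isomorphism over $V^\circ$. So the map $z\mapsto z'$ is injective. The sections of $\overline T_j$ lying over the section through $z$ show that $z$ lifts to $T_j(K)$ if and only if $z'$ does. Hence $z'\in A$.

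\textbf{Step 3. Displacement and tangent spaces.}
Define $h(\tau,x)=\zeta(\tau,x)-\gamma(\tau)$ and $h_0(x)=h(a,x)$. Then $\pi h=x$. All supremum norms below are taken on $P'$.

We first check that $\|h\|\leq Lr$. At any point where $|h|\leq R_0$, inequality (\ref{eq:secant}) gives $|h|\leq Lr$. So $|h|$ takes no value in the nonempty interval $(Lr,R_0]$. Now shrink $P'$ by homotheties about $(a,w)$. The Gauss norm of $h$ varies continuously and tends to $|z-y|\leq r$. Since it is attained whenever the ratio is in $|C^\times|$, it cannot cross this interval. Thus $\|h\|\leq Lr$.

Let $M=\partial_xh$. This is an $n\times d$ matrix with $\pi M=\mathrm{Id}$, and its entries are the slopes. Locally, $\zeta$ is the composite of $\Psi$ with a section of $\pi$. Therefore
$$\partial_{\tau_i}h=-(\mathrm{Id}-M\pi)\,\eta_i(\gamma(\tau)).$$
On the dense subset of $P'$ where $\zeta\in V^\circ$, the image of $M$ is $T_\zeta V$. The rows of $\mathrm{Id}-M\pi$ vanish on this space and have norm at most $|M|$. So (\ref{eq:w}) gives
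$$\|\partial_\tau h\|\leq L^2r\,\|M\|.$$
The graphs of the coordinates of $h$ lie in the sets (\ref{eq:hyp2}). By Lemma \ref{lem:mean},
\begin{equation}\label{eq:boot}
\|h-h_0\|\leq\theta^2\kappa\varepsilon r\,\|M\|<\theta\delta\,\|M\|.
\end{equation}
With $M_0=\partial_xh_0$, Cauchy's inequality yields $\|M-M_0\|<\|M\|$. Hence $\|M\|=\|M_0\|$.

Since $w$ is good, each entry of $M_0$ is identically zero or has no zero. In both cases its absolute value is constant. As $z\in V^I$, we have $|M_0(w)|=1$, and so $\|M_0\|=1$. We conclude that $\|M\|=1$ and $\|M-M_0\|<1$.

The first of these relations, with (\ref{eq:boot}), gives (\ref{eq:move}). In particular $z'\in B(y',r)$. The second shows that the matrices defining $T_zV$ and $T_{z'}V$ are congruent modulo $\m$, so $z'\in V^I$. Thus $z'\in A(y',w)$.

\textbf{Step 4. Integration.}
By (\ref{eq:measure}), $\nu_{y,\lambda}(\varphi)$ is the sum over $I$ of
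$$r^{-d}\int_{|w|\leq r}\ \sum_{z\in A(y,w)}\varphi\Big(\frac{z-y}{\lambda}\Big)\,dw.$$
The inner sum always lies between $0$ and $D$. For good $w$, the injection and (\ref{eq:move}) show that it exceeds the corresponding sum for $y'$ by at most $D\kappa\varepsilon$. Therefore
$$\nu_{y,\lambda}(\varphi)-\nu_{y',\lambda}(\varphi)\leq\binom ndD\big(1+2d(D+1)^d\big)\kappa\varepsilon.$$
Exchanging $y$ and $y'$ proves (\ref{eq:main}). The estimate for densities follows by taking $\varphi=1$ and averaging over $\lambda=\varpi^j$.
\end{proof}

\subsection{Semi-algebraic sets}
Let $K$ be a finite extension of $\mathbb Q_p$. A \emph{semi-algebraic} subset of $K^n$ is a Boolean combination of sets
$$\{z\mid g_j(z)=0\}\qquad\text{and}\qquad\{z\mid g_j(z)\text{ is a $k_j$-th power}\},$$
where the $g_j$ are polynomials over $K$. By Macintyre's theorem (\cite{Mac}, \cite{PR}), these are exactly the sets definable in the field $K$. A stratification is \emph{compatible} with the $g_j$ if each $g_j$ is identically zero or invertible on each stratum.

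\begin{cor}\label{cor:main}
Let $A\subset K^n$ be a semi-algebraic set of dimension at most $d$, with $d\geq 1$, defined by polynomials $g_j$. Let $Y$ be a stratum of a Whitney stratification of $\A^n_K$ compatible with the $g_j$. Then $y\mapsto\Theta_d(A,y)$ is locally Lipschitz on $Y(K)$.
\end{cor}

\begin{proof}
For each stratum $S$, the set $A\cap S(K)$ is an \'etale subset of $S$ defined by Kummer covers. It is open in $S(K)$, hence empty if $\dim S>d$. It has measure zero if $\dim S<d$. So $\Theta_d(A,\cdot)$ is the sum of the densities of the sets $A\cap S(K)$ with $\dim S=d$.

If $Y$ does not meet the closure of such a stratum $S$, the corresponding density vanishes on $Y(K)$. Otherwise $Y$ is a stratum of this closure. If $Y$ is finite there is nothing to prove, and if not Theorem \ref{thm:main} applies.
\end{proof}

\begin{rem}
The stratification depends neither on the exponents $k_j$ nor on the Boolean combination. If the $g_j$ have rational coefficients, one Whitney stratification over $\mathbb Q$ serves for every $p$-adic field.
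\end{rem}

\subsection{Examples}
We keep $K$ of characteristic zero. The first example is modelled on the families of Brian\c con and Speder \cite{BS}.

\begin{example}[The exponent is optimal]\label{ex:sharp}
Let $k\geq3$ be prime to $p$. Let $V\subset\A^4$ be the hypersurface
$$G=z^k+t\,x^{k^2-k}z+y^{k^2}-x^{k^2}=0.$$
We show that the $t$-axis is a Whitney stratum near the origin, and that the density $\Theta(t)$ of $V(K)$ at $(0,0,0,t)$ satisfies
\begin{equation}\label{eq:sharp}
c_1|t|^{k/(k-1)}\leq\Theta(t)-\Theta(0)\leq c_2|t|^{k/(k-1)}
\end{equation}
for all nonzero $t\in\m$ whose valuation is not divisible by $k-1$. Here $c_1$ and $c_2$ are positive constants.

The polynomial $G$ is homogeneous of degree $k^2$ in $(x,y,z)$ for the weights $(1,1,k)$, and for $t=0$ it has an isolated singularity. Over $\CC$, put $\varrho=\max(|x|,|y|,|z|^{1/k})$. For $t$ small and $\varrho\leq1$, homogeneity gives
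$$\max(|\partial_xG|,|\partial_yG|,|\partial_zG|)\geq c\,\varrho^{k^2-1},\qquad|\partial_tG|\leq|x|\,\varrho^{k^2-1}.$$
So near the origin $V$ is smooth outside the axis, and it satisfies $(w)$ along the axis.

Over $K$, let $n_t(x,y)$ be the number of roots $z\in K$ of $G$, and put $J(t)=\int_{\OO_K^2}n_t$. The function $n_t$ is invariant under homotheties. Hence $(1-q^{-2})J(t)$ is its integral over the sphere $\max(|x|,|y|)=1$.

Let $t\in\m$ and $u=y^{k^2}-x^{k^2}$. Where $|u|=1$, the value of $n_t$ does not depend on $t$, by Hensel's lemma. Where $|u|<1$, the coordinate $x$ is a unit and $y/x$ is congruent to one of the $e=\gcd(k^2,q-1)$ roots of unity of order dividing $k^2$. For fixed $x$, the map $y\mapsto u$ is an isometry from each such residue class onto $\m$, and all roots $z$ lie in $\m$. The change of variables $u=-z^k-tx^{k^2-k}z$ gives
\begin{equation}\label{eq:J}
J(t)-J(0)=\frac{e}{1-q^{-2}}\int_{\OO_K^\times}\int_{\m}\Big(|kz^{k-1}+tx^{k^2-k}|-|z|^{k-1}\Big)\,dz\,dx.
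\end{equation}
In particular $J$ is continuous on $\m$.

In the ball of radius $r<1$ about $(0,0,0,t)$, the points of $V(K)$ satisfy $|z|\leq r^k$. So the three coordinate projections which retain $z$ contribute $O(r^{k+2})=o(r^3)$ to the volume. Up to this error, the volume is computed by the projection which forgets $z$, and it equals $r^2\int_{|t'-t|\leq r}J(t')\,dt'$. Thus $\Theta=J$ on $\m$.

If the valuation of $t$ is not divisible by $k-1$, the integrand in (\ref{eq:J}) is $\max(0,|t|-|z|^{k-1})$. This proves (\ref{eq:sharp}).

The density is therefore not locally constant along this Whitney stratum. Since $k$ can be arbitrarily large, the exponent of $|y-y'|$ in Theorem \ref{thm:main} cannot be increased, for any $p$-adic field $K$.
\end{example}

\begin{example}[Regularity at rational points does not suffice]\label{ex:rational}
Let $p$ be odd. Let $V\subset\A^3$ be the surface
$$z^2=x^6(y^4+\varpi x^2),$$
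and let $Y$ be the $y$-axis. For $x\neq0$, the element $y^4+\varpi x^2$ is a square exactly when $|x|\leq|y|^2$. So $V(K)\setminus Y(K)$ consists of the two graphs
$$z=\pm x^3y^2(1+\varpi x^2/y^4)^{1/2},\qquad0<|x|\leq|y|^2,$$
and its closure contains $Y(K)$. On these graphs
$$|z|=|x|^3|y|^2,\qquad|\partial_xz|\leq|x|^2|y|^2,\qquad|\partial_yz|=|x|^3|y|.$$
Hence the pair of $p$-adic manifolds $(V(K)\setminus Y(K),Y(K))$ satisfies $(a)$, $(b)$ and $(w)$ at every point of $Y(K)$.

The density equals $2$ at every nonzero point of $Y(K)$. In the ball of radius $r\leq1$ about the origin the volume is at most $2r^3$, so the density at the origin is $0$. Thus the hypothesis on geometric points in Theorem \ref{thm:main} cannot be replaced by the same hypothesis on $K$-points.
\end{example}

\end{document}
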